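# The $S^1$-equivariant Chiu–Tamarkin invariant by parallel transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhang's theorem on the $S^1$-equivariant Chiu–Tamarkin invariant of an open subset of a cotangent bundle, including its invariance under Hamiltonian homeomorphisms. The proof uses classical sheaf theory and the quantization of *smooth* Hamiltonian isotopies. It needs no higher categories, no Hofer estimates and no quantization of homeomorphisms. It gives invariance under all $C^0$-limits of Hamiltonian isotopies.

## 1. Introduction

Let $k$ be a field, $X$ a connected manifold of dimension $d$, and $U\subset T^*X$ an open set. Its microlocal kernels form a triangle
$$P_U\to k_{\Delta\times[0,\infty)}\to Q_U\xrightarrow{+1}$$
on $X^2\times\mathbb R$. Let $F_1(U)\in D(\mathbb R)$ be the proper direct image of $P_U|_{\Delta\times\mathbb R}$. For $T\ge0$, the Chiu–Tamarkin invariant is $C_T(U)=\operatorname{RHom}(F_1(U)_T,k[-d])$.

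Zhang [Z1] lifts $F_1(U)_T$ to a mixed complex $\mathbf F_T(U)$, that is, a dg module over $k[\epsilon]$ with $|\epsilon|=-1$ and $\epsilon^2=0$. He sets
$$C_T^{S^1}(U)=\operatorname{RHom}_{k[\epsilon]}(\mathbf F_T(U),k[-d]).$$
This is a dg module over $k[u]$, with $|u|=2$. It is Koszul dual to the mixed complex $\operatorname{Hom}_k(\mathbf F_T(U),k[-d])$, whose underlying complex is denoted $\operatorname{For}C_T^{S^1}(U)$.

Put $I=[0,1]$. For an isotopy $(\varphi_s)_{s\in I}$ of homeomorphisms of $T^*X$, write $\hat\varphi(s,z)=(s,\varphi_s(z))$. Call it a **limit isotopy** if there are flows $\psi^j$ of smooth compactly supported time-dependent Hamiltonians with $(\hat\psi^j)^{\pm1}\to\hat\varphi^{\pm1}$ uniformly on compact sets.

A compactly supported Hamiltonian homeomorphism in the sense of Oh–Müller [OM] is the time-one map of a limit isotopy. Their definition also requires the Hamiltonians to be Cauchy in the Hofer norm, which we will not use.

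**Theorem.** *Let $U\subset T^*X$ be open and $T\ge 0$.*

**(a)** *$T\mapsto H^*C_T^{S^1}(U)$ is a persistence $k[u]$-module.*

**(b)** *$\operatorname{For}C_T^{S^1}(U)\cong C_T(U)$.*

**(c)** *There is a long exact Gysin sequence*
$$H^{p-2}C_T^{S^1}(U)\xrightarrow{u}H^pC_T^{S^1}(U)\to H^pC_T(U)\xrightarrow{+1}.$$

**(d)** *Inclusions $U\subset U'$ functorially induce morphisms $C_T^{S^1}(U')\to C_T^{S^1}(U)$.*

**(e)** *A limit isotopy induces isomorphisms $C_T^{S^1}(U)\cong C_T^{S^1}(\varphi_1(U))$. They commute with the maps in (a) and (d), and are the identity for $U=T^*X$. In particular, such isomorphisms exist for every compactly supported Hamiltonian homeomorphism.*

*The morphisms in (a), (d) and (e) come from morphisms between the objects $\mathbf F_T$ in $D(k[\epsilon])$.*

### Previous proofs

With (e) stated for Hamiltonian homeomorphisms, this is the main theorem of Zhang [Z1, Theorem 1.1], which builds on Tamarkin [T] and Chiu [C]. The hardest part is (e). Zhang uses the sheaf quantization of a Hamiltonian homeomorphism due to Asano–Ike [AI]. That quantization rests on Hofer stability and on the completeness of the interleaving distance. He then moves resolutions of it around a cyclic tensor product at chain level.

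The shortest route I know is that of Li–Zhang [LZ1, LZ2], following Kuo–Shende–Zhang [KSZ]. They identify $\mathbf F_T(U)$ with the filtered Hochschild homology of the Tamarkin category of $U$. This is a dualizable stable $\infty$-category, and the circle action comes from factorization homology. Invariance follows from functoriality of that category, which for homeomorphisms is again taken from [AI, GV]. Their framework also gives results not considered here, such as Künneth formulas and coefficients in ring spectra.

### What is new

We run the cyclic construction on the whole family $\mathcal U=(\varphi_s(U))_{s\in I}$. Restriction to the endpoints gives maps
$$\mathbf F_T(U)\longleftarrow \mathbf F_T(\mathcal U)\longrightarrow \mathbf F_T(\varphi_1(U)),$$
which are equivariant by construction. This removes two parts of the earlier proofs.

1. **Coherence of conjugation.** Invertibility of these maps is a non-equivariant property. For a smooth isotopy it follows from $\operatorname{tr}(K\star K')\cong\operatorname{tr}(K'\star K)$ in an ordinary derived category. We never need conjugation to respect the circle action.
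2. **Quantization of homeomorphisms.** That property passes to increasing unions of families, and the family traced by a limit isotopy is an increasing union of families traced by smooth ones.

To my knowledge, this argument and the extension of (e) to arbitrary limit isotopies are new. The extension is strict: a sufficiently fast infinite twist of a disc is the endpoint of a limit isotopy, but is not a Hamiltonian homeomorphism [CHS].

The cyclic complex and its reduction to level zero are Zhang's, as is continuity under exhaustion of a single open set. The conjugation formula for kernels is Chiu's. We reprove what we need of these, and assume no result of [Z1, AI, KSZ, LZ1, LZ2]. Section 6 checks that our mixed complex is Zhang's. The existence of the kernels, which the statement presupposes, is proved in the appendix.

## 2. Conventions and inputs

Sheaves are sheaves of $k$-vector spaces on finite-dimensional locally compact spaces, and derived categories are unbounded. We freely use base change, the projection and Künneth formulas, and the fact that $Rf_!$ commutes with direct sums. We also use three standard facts [KS, B].

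**(S1)** Complexes of c-soft sheaves compute $R\Gamma_c$ and $Rf_!$. The c-soft sheaves are stable under direct sums, restriction to closed subsets, and $\boxtimes$. For the last point, c-softness means $H_c^{>0}=0$ on all open sets. This holds on boxes by Künneth, then on all open sets by Mayer–Vietoris and direct limits.

**(S2)** Let $GQ$ be the direct-sum total complex of the termwise Godement resolution of a complex $Q$. Its terms are c-soft. The map $Q\to GQ$ is a quasi-isomorphism, because the resolution has a natural contraction on stalks. For continuous $g$ there are natural maps $g^{-1}GQ\to G(g^{-1}Q)$, compatible with augmentations and composition.

**(S3)** Every complex has an injective quasi-isomorphism into a K-injective complex with injective terms [St, Tag 079P].

### Tamarkin's category

Call $F\in D(Y\times\mathbb R)$ **Tamarkin** if
$$R\Gamma_c(\{y\}\times(-\infty,T];F)\xrightarrow{\ \sim\ }F_{(y,T)}\qquad\text{for all }(y,T)\in Y\times\mathbb R.\tag{1}$$
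This says that $F$ is fixed by Tamarkin's projector, which is convolution with $k_{[0,\infty)}$. The condition is preserved by inverse and proper direct images in $Y$. The Tamarkin objects on $X\times\mathbb R$ form the category $\mathcal D(X)$. It is the left orthogonal of the objects with microsupport in $\{\tau\le0\}$ [T, GS]. Put
$$\Omega_U=\{(x,t;\xi,\tau):\tau>0,\ (x,\xi/\tau)\in U\},\qquad \mathcal N_U=\{F\in\mathcal D(X):SS(F)\cap\Omega_U=\emptyset\}.$$

Let $S$ be a point or $I$, and put $E_S=S\times X^2\times\mathbb R$. Think of $(s,x,y,t)\in E_S$ as an *edge* from $x$ to $y$ with *action* $t$. An edge is *trivial* if $x=y$ and $t\ge0$. Let $\mathbf 1=\mathbf 1_S$ be the constant sheaf on the closed set of trivial edges.

The convolution $K\star K'$ is the derived proper direct image of $K(s,x,y,t)\otimes K'(s,y,z,t')$ under the map to $(s,x,z,t+t')$. It makes the Tamarkin objects of $D(E_S)$ a monoidal category with unit $\mathbf 1$, and it commutes with restriction $K\mapsto K_s$ to fibres. When $S$ is a point, this category acts on $\mathcal D(X)$ on the right.

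### The two microlocal inputs

**(M1) Lens criterion** [GV, Lemmas 3.2 and 3.3]. Let $M$ be a manifold and $\Omega\subset T^*M\setminus 0_M$ an open conic set. There are sets $\mathcal L,\mathcal L'$ of relatively compact locally closed subsets of $M$ such that, for $F\in D(M)$, the following are equivalent:

- $SS(F)\cap\Omega=\emptyset$;
- $\operatorname{RHom}(k_\Sigma,F)=0$ for all $\Sigma\in\mathcal L$;
- $R\Gamma_c(M;k_{\Sigma'}\otimes F)=0$ for all $\Sigma'\in\mathcal L'$.

Outside the appendix we only use the consequence that $\mathcal N_U$ is triangulated and closed under direct sums.

**(M2) Quantization of smooth isotopies** [GKS]. Let $(\psi_s)_{s\in I}$ be the flow of a smooth compactly supported Hamiltonian. There are Tamarkin objects $K,K'\in D(E_I)$ with $K\star K'\cong K'\star K\cong\mathbf 1$. For each $s$ and each open $V$, the autoequivalence $F\mapsto F\star K_s$ of $\mathcal D(X)$ carries $\mathcal N_V$ onto $\mathcal N_{\psi_s(V)}$.

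This is [GKS, Theorem 3.7] in the non-homogeneous form of [G, §2.3], composed with Tamarkin's projector. The object $K'$ quantizes $(\psi_s^{-1})$. By [GKS, (1.15)] both products quantize the constant isotopy, so they are $\mathbf 1$ by uniqueness.

## 3. Kernels of families

A *pointed complex* is a complex $Q$ of sheaves on $E_S$ with a chain map $\eta:\mathbf 1\to Q$. We always write $P=\operatorname{cone}(\eta)[-1]$, and likewise $P'$ for $Q'$.

Let $\mathcal U=(U_s)_{s\in S}$ be a family of open subsets of $T^*X$. A **kernel** of $\mathcal U$ is a Tamarkin pointed complex $Q$ such that
$$F\star Q_s\in\mathcal N_{U_s},\qquad F\star P_s\in{}^\perp\mathcal N_{U_s}\qquad\text{for all }s\in S,\ F\in\mathcal D(X).\tag{2}$$
For $S$ a point this is the usual definition of $Q_U$. The pullback of a kernel along a continuous map $g:S'\to S$ is a kernel of $(U_{g(s)})$. The complex $\mathbf 1$ is a kernel of the family of empty sets.

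Although (2) is a fibrewise condition, it controls global morphisms. This follows from the usual argument for idempotents in a monoidal category (compare [BF]).

**Lemma 1.** *Let $Q,Q'$ be kernels of families with $U_s\subset U'_s$ for all $s$. Then*
$$P\star Q'=0,\qquad Q\star P=0,\qquad \operatorname{RHom}(P,Q')=0.$$

*Proof.* The first two statements can be checked on fibres, so let $S$ be a point. If $F\in{}^\perp\mathcal N_{U'}$, the triangle $F\star P'\to F\to F\star Q'$ puts $F\star Q'$ in $\mathcal N_{U'}\cap{}^\perp\mathcal N_{U'}=0$. Similarly, $F\in\mathcal N_U$ implies $F\star P=0$. Since ${}^\perp\mathcal N_U\subset{}^\perp\mathcal N_{U'}$, we get
$$F\star P\star Q'=0=F\star Q\star P\qquad\text{for all }F\in\mathcal D(X).$$
Taking $F=k_{\{x\}\times[0,\infty)}$ shows that $P\star Q'$ and $Q\star P$ vanish on each slice $\{x\}\times X\times\mathbb R$.

Now let $S$ be arbitrary and let $f:P[m]\to Q'$ be a morphism in $D(E_S)$. Then
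$$(\mathrm{id}\star\eta')\circ f=(f\star\mathrm{id})\circ(\mathrm{id}\star\eta')$$
factors through $P[m]\star Q'=0$. The map $\mathrm{id}\star\eta':Q'\to Q'\star Q'$ is invertible because $Q'\star P'=0$. Hence $f=0$. ∎

Let $L^n_T\subset E_S^{n+1}$ be the closed set of *closed chains of total action at most $T$*. These are the tuples $(e_0,\dots,e_n)$ with
$$e_i=(s,x_i,x_{i+1},t_i),\qquad x_{n+1}=x_0,\qquad \textstyle\sum_i t_i\le T.$$
Write $\pi$ for the projection to $S$, and define
$$\operatorname{tr}_TK=R\pi_!(K|_{L^0_T})\in D(S).$$
This commutes with direct sums and with pullback in $S$. Pushing forward first along the map $L^n_T\to L^0_T$ that composes the edges, we obtain by base change
$$R\pi_!\big((K_0\boxtimes\dots\boxtimes K_n)|_{L^n_T}\big)\cong\operatorname{tr}_T(K_0\star\dots\star K_n).\tag{3}$$
The left side is cyclically symmetric. In particular,
$$\operatorname{tr}_T(K\star K')\cong\operatorname{tr}_T(K'\star K).\tag{4}$$

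## 4. The mixed complex, and proof of (a)–(d)

### Construction

For a pointed complex $Q$, take underived sections:
$$A^n=A^n_T(Q)=\Gamma_c\big(L^n_T;\,Q^{\boxtimes(n+1)}\big).$$
Moving the first factor to the end, with the Koszul sign, defines an automorphism $\rho$ of $A^n$ with $\rho^{n+1}=1$.

For $n\ge1$ and $0\le i\le n$, let $L^n_{T,i}\subset L^n_T$ be the closed set where $e_i$ is trivial. Deleting $e_i$ defines a map $p_i:L^n_{T,i}\to L^{n-1}_T$. It is proper, and its fibre over a chain of action $a$ is the interval $[0,T-a]$. Define the coface
$$d_i:A^{n-1}\xrightarrow{\ p_i^*\ }\Gamma_c\big(L^n_T;\,Q^{\boxtimes i}\boxtimes\mathbf 1\boxtimes Q^{\boxtimes(n-i)}\big)\xrightarrow{\ \eta\ }A^n.\tag{5}$$
The germ of $d_if$ at a chain is zero unless $e_i$ is trivial. In that case it is the germ of $f$ at the shorter chain, with $\eta(1)$ inserted in position $i$. From this description,
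$$d_jd_i=d_id_{j-1}\ \ (i<j),\qquad \rho d_i=d_{i-1}\rho\ \ (i\ge1),\qquad \rho d_0=d_n.\tag{6}$$
So $A^\bullet$ is a pre-cocyclic complex.

We recall the associated mixed complex [L, Chapter 2]. On $A^n$ put $\lambda=(-1)^n\rho$ and $\nu=1+\lambda+\dots+\lambda^n$. Define maps $A^{n-1}\to A^n$ by
$$b=\sum_{i=0}^n(-1)^id_i,\qquad b'=\sum_{i=0}^{n-1}(-1)^id_i.$$
The relations (6) give $b^2=b'^2=0$, $(1-\lambda)b=b'(1-\lambda)$ and $\nu b'=b\nu$. Using product totalizations, set
$$CC(A)=\operatorname{cone}\big(\operatorname{Tot}(A,b)\xrightarrow{1-\lambda}\operatorname{Tot}(A,b')\big)[-1],\qquad \epsilon\cdot(a,a')=(\nu a',0).$$
For a kernel $Q$, define the mixed complex
$$\mathbf F_T(Q)=\operatorname{cone}\big(CC(A_T(G\mathbf 1))\xrightarrow{G\eta}CC(A_T(GQ))\big)[-1].\tag{7}$$

This construction is strictly functorial. Given $T\ge T'\ge 0$, a continuous map $g:S'\to S$ and a pointed chain map $\alpha:g^{-1}Q\to Q'$, pulling back sections and applying $\alpha$ gives a map of mixed complexes
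$$\mathbf F_T(Q)\to\mathbf F_{T'}(Q').\tag{8}$$
Here we use (S2) and the compactness of $S'$.

### Reduction to level zero

**Lemma 2.** *If $Q$ is a kernel with c-soft terms, every coface of $A_T(Q)$ is a quasi-isomorphism.*

*Proof.* By (S1), the map $d_i$ represents the composite (5) with $R\Gamma_c$ in place of $\Gamma_c$. The first arrow is then invertible, since $p_i$ is proper with interval fibres. By (3), the cone of the second arrow is
$$R\Gamma\big(S;\operatorname{tr}_T(Q^{\star i}\star P\star Q^{\star(n-i)})\big)[1].$$
Since $n\ge1$, the factor $P$ is adjacent to a factor $Q$. The cone vanishes by Lemma 1. ∎

**Lemma 3.** *If all cofaces of a pre-cocyclic complex $A$ are quasi-isomorphisms, so is the projection $CC(A)\to\operatorname{Tot}(A,b)\to A^0$.*

*Proof.* The identity $d_{i+1}d_i=d_id_i$ shows that all cofaces $A^{n-1}\to A^n$ agree on cohomology when $n\ge2$. The identity $d_2d_0=d_0d_1$ then gives the same for $n=1$. Thus $b:A^{n-1}\to A^n$ is a quasi-isomorphism for even $n$, and $b'$ is one for odd $n$.

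The complex $\operatorname{Tot}(A,b)$ is the inverse limit of its quotients with columns $0,\dots,2m$. The transition maps are surjective with acyclic kernels. So $\operatorname{Tot}(A,b)\to A^0$ is a quasi-isomorphism. The same argument with columns $0,\dots,2m-1$ shows that $\operatorname{Tot}(A,b')$ is acyclic. ∎

Apply both lemmas to $G\mathbf 1$ and $GQ$. For every kernel we get a quasi-isomorphism of ordinary complexes, natural for the maps (8):
$$\mathbf F_T(Q)\xrightarrow{\ \sim\ }\Gamma_c(L^0_T;GP)\cong R\Gamma(S;\operatorname{tr}_TP).\tag{9}$$
In particular, $\mathbf F_T$ takes pointed quasi-isomorphisms of kernels to isomorphisms in $D(k[\epsilon])$.

### Independence of choices

Call a kernel **injective** if $\eta$ is a monomorphism and $Q$ is K-injective with injective terms. Every kernel has a pointed quasi-isomorphism to an injective one. Indeed, point $Q\oplus\operatorname{cone}(\mathrm{id}_{\mathbf 1})$ by $\eta$ and the inclusion of $\mathbf 1$, and apply (S3) if $\eta$ was already a monomorphism to $Q$ itself. For a general kernel we use this statement in the form of the zigzag of pointed quasi-isomorphisms
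$$Q\longleftarrow Q\oplus\operatorname{cone}(\mathrm{id}_{\mathbf 1})\longrightarrow Q^{\mathrm{inj}},\tag{10}$$
whose second arrow is given by (S3). Only the zigzag (10) is claimed and used below.

**Lemma 4.** *Let $Q,Q'$ be kernels of families with $U_s\subset U'_s$. Suppose that $\eta$ is a monomorphism and $Q'$ is injective. Then there is a pointed chain map $Q\to Q'$. Any two induce the same morphism $\mathbf F_T(Q)\to\mathbf F_T(Q')$ in $D(k[\epsilon])$.*

*Proof.* The map $\operatorname{Hom}^\bullet(Q,Q')\to\operatorname{Hom}^\bullet(\mathbf 1,Q')$ is surjective. Its kernel computes $\operatorname{RHom}(P[1],Q')$, so is acyclic by Lemma 1. Hence $\eta'$ lifts to a chain map, and two lifts $\alpha,\alpha'$ satisfy $\alpha-\alpha'=\partial h+h\partial$ with $h\eta=0$.

Consider the path complex $R=Q'\oplus Q'\oplus Q'[-1]$, with differential
$$(a,a',c)\mapsto(\partial a,\ \partial a',\ a-a'-\partial c),$$
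pointed by $(\eta',\eta',0)$. Its two projections to $Q'$ are left inverse to the pointed quasi-isomorphism $a\mapsto(a,a,0)$. They therefore induce the same morphism in $D(k[\epsilon])$. Composing with the pointed map $(\alpha,\alpha',h):Q\to R$ proves the claim. ∎

For a family that has a kernel, put $\mathbf F_T(\mathcal U)=\mathbf F_T(Q)$ with $Q$ an injective kernel. Suppose that $T\ge T'$ and that $g:S'\to S$ satisfies $U_{g(s)}\subset U'_s$ for all $s$. Since $g^{-1}$ is exact, Lemma 4 applies to $g^{-1}Q$ and $Q'$. Together with (8) it gives a canonical morphism
$$\mathbf F_T(\mathcal U)\to\mathbf F_{T'}(\mathcal U')\quad\text{in }D(k[\epsilon]).\tag{11}$$
By uniqueness, these morphisms respect identities and composition. In particular, $\mathbf F_T(\mathcal U)$ is independent of $Q$ up to canonical isomorphism.

### Proof of (a)–(d)

Take $S$ and $S'$ to be points. Applying $\operatorname{RHom}_{k[\epsilon]}(-,k[-d])$ to (11) gives (a) and (d).

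The sheaf $F_1(U)$ is Tamarkin. By (9) and (1), the underlying complex of $\mathbf F_T(U)$ is
$$R\Gamma_c((-\infty,T];F_1(U))\cong F_1(U)_T.$$
Dualizing gives (b). Under this identification the maps in (a) come from restriction to smaller half-lines, so they lift the usual persistence maps.

Put $N=\operatorname{Hom}_k(\mathbf F_T(U),k[-d])$, with differential $\partial$. The standard resolution of $k$ over $k[\epsilon]$ gives
$$C^{S^1}_T(U)\cong\operatorname{RHom}_{k[\epsilon]}(k,N)=(N[[u]],\ \partial+u\epsilon).$$
By (b), the exact sequence $0\to N[[u]][-2]\xrightarrow{u}N[[u]]\to N\to0$ yields (c). ∎

## 5. Parallel transport, and proof of (e)

Let $\mathcal U$ be a family over $I$ that has a kernel. For each $s\in I$, (11) gives a restriction morphism
$$r_s:\mathbf F_T(\mathcal U)\to\mathbf F_T(U_s).$$
Call $\mathcal U$ **steady** if $r_s$ is invertible for all $s\in I$ and $T\ge0$.

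To compute $r_s$, take an injective kernel $Q$, and for $U_s$ use a resolution of $Q_s$ given by (S3). By (9), steadiness then says that
$$R\Gamma(I;\operatorname{tr}_TP)\longrightarrow(\operatorname{tr}_TP)_s\quad\text{is an isomorphism for all }s,T.\tag{12}$$
By (10), any kernel of $\mathcal U$ may be used to test (12).

**Lemma 5.** *Let $(\psi_s)$ be the flow of a smooth compactly supported Hamiltonian, and let $V$ be open. Then $(\psi_s(V))_{s\in I}$ is steady.*

*Proof.* Let $Q$ be the pullback to $E_I$ of a kernel of $V$, and take $K,K'$ from (M2). Represent the morphism
$$\mathbf 1\cong K'\star\mathbf 1\star K\xrightarrow{\ \eta\ }K'\star Q\star K$$
by a chain map $\mathbf 1\to Q'$ with $Q'$ K-injective. Then $P'\cong K'\star P\star K$.

The equivalence $-\star K_s$ carries $\mathcal N_V$ onto $\mathcal N_{\psi_s(V)}$, and hence does the same for their left orthogonals. So $Q'$ satisfies (2) for the family $(\psi_s(V))$. By (4),
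$$\operatorname{tr}_TP'\cong\operatorname{tr}_T(P\star K\star K')\cong\operatorname{tr}_TP\quad\text{in }D(I).$$
The last object is pulled back from a point. Any object isomorphic to a constant complex on $I$ satisfies (12). ∎

**Lemma 6.** *Let $\mathcal U^1,\mathcal U^2,\dots$ be steady families with $U^j_s\subset U^{j+1}_s$ for all $j,s$. Then the family $U_s=\bigcup_jU^j_s$ is steady.*

*Proof.* Choose injective kernels $Q^j$ and, by Lemma 4, pointed chain maps $Q^j\to Q^{j+1}$. Let $Q$ be their termwise direct limit, so that $P=\varinjlim P^j$. For every $m$ there is an exact telescope sequence
$$0\to\bigoplus_{j\ge m}Q^j\to\bigoplus_{j\ge m}Q^j\to Q\to0,$$
and likewise for $P$. In particular, $Q$ is Tamarkin.

Let $F\in\mathcal D(X)$. For $j\ge m$ we have $F\star Q^j_s\in\mathcal N_{U^m_s}$. This category is closed under sums and cones, so
$$F\star Q_s\in\bigcap_m\mathcal N_{U^m_s}=\mathcal N_{U_s}.$$
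Every $F\star P^j_s$ lies in ${}^\perp\mathcal N_{U_s}$, and hence so does $F\star P_s$. Thus $Q$ is a kernel of $(U_s)$.

Both sides of (12) are triangulated functors of $P$ that commute with direct sums, because $I$ is compact. So (12) passes from the $P^j$ to $P$. ∎

**Proof of (e).** Let $(\varphi_s)$ be a limit isotopy. Write $U=\bigcup_{j\ge1} V_j$ with $V_j$ open, $\overline{V_j}$ compact and $\overline{V_j}\subset V_{j+1}$. After passing to a subsequence of the approximating flows, we have
$$\hat\varphi(I\times V_{2j-1})\subset\hat\psi^j(I\times V_{2j})\subset\hat\varphi(I\times V_{2j+1}).$$
The first inclusion follows from uniform convergence of the inverses on the compact set $\hat\varphi(I\times\overline{V_{2j-1}})$. The second follows from uniform convergence on $I\times\overline{V_{2j}}$.

Hence the families $(\psi^j_s(V_{2j}))_s$ increase with $j$, and their union is $\mathcal U=(\varphi_s(U))_s$. By Lemmas 5 and 6, $\mathcal U$ is steady. Define
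$$\Phi=r_1r_0^{-1}:\ \mathbf F_T(U)\xrightarrow{\ \sim\ }\mathbf F_T(\varphi_1(U)).$$
Since the morphisms (11) respect composition, $\Phi$ is natural in $U$ and $T$.

If $U=T^*X$, the family is constant. The projection $I\to\mathrm{pt}$ then induces a common right inverse of $r_0$ and $r_1$, so $\Phi=\mathrm{id}$. Applying $\operatorname{RHom}_{k[\epsilon]}(-,k[-d])$ to $\Phi^{-1}$ proves (e). ∎

The same proof applies to Zhang's "out" invariant $CC(A_T(GQ))$. Indeed, $\operatorname{tr}_T\mathbf 1$ is constant, so (12) holds for $Q$ exactly when it holds for $P$.

## 6. Agreement with Zhang's definition

Let $S$ be a point. The definition in [Z1, §§4.1–4.3] starts from the following data:

- a c-soft representative $\tilde Q$ of $Q_U$ whose pointing factors as $\mathbf 1\to k_{\Delta\times\{0\}}\to\tilde Q$;
- a resolution $J=\Delta_!\mathcal I\boxtimes k_{[0,\infty)}$ of $\mathbf 1$, where $\mathcal I$ is a c-soft resolution of $k_X$;
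- a pointed map $J\to\tilde Q$.

Let $Z^n(\tilde Q)$ be the underived proper direct image of $\tilde Q^{\boxtimes(n+1)}$ from the space of all closed chains to $\mathbb R$, along the total action. Its cofaces insert $k_{\Delta\times\{0\}}\to\tilde Q$. Zhang's mixed complex is
$$\operatorname{cone}\big(CC(Z(J)_T)\to CC(Z(\tilde Q)_T)\big)[-1].$$

We have $A_T(\tilde Q)=\Gamma_c((-\infty,T];Z(\tilde Q))$, with the same rotations and cofaces. Restriction to total action $T$ is therefore a pre-cocyclic map $A_T(\tilde Q)\to Z(\tilde Q)_T$. It is a levelwise quasi-isomorphism by (1), since each $Z^n(\tilde Q)$ is Tamarkin.

For $J$, the simplex $\{t_i\ge0,\ \sum t_i\le T\}$ and its face $\{\sum t_i=T\}$ are compact and contractible. So the same restriction identifies both $A^n_T(J)$ and $Z^n(J)_T$ with $\Gamma_c(X;\mathcal I^{\otimes(n+1)})$, and this complex computes the derived sections. On both sides the cofaces insert $k_X\to\mathcal I$.

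Finally, apply $A_T$ to the maps of arrows
$$(J\to\tilde Q)\longrightarrow(GJ\to G\tilde Q)\longleftarrow(G\mathbf 1\to G\tilde Q).$$
This gives levelwise quasi-isomorphisms. By Lemmas 2 and 3, all the comparisons above become quasi-isomorphisms after applying $CC$. Thus Zhang's mixed complex is isomorphic to $\mathbf F_T(U)$.

**A point of interpretation.** The factorization through $k_{\Delta\times\{0\}}$ need not exist if $\tilde Q$ is required to be Tamarkin. For $U=\emptyset$ it would make $\mathbf 1$ a retract of $k_{\Delta\times\{0\}}$. In general it must be read in Tamarkin's Verdier quotient, where these two sheaves are isomorphic.

There it always exists. For an injective kernel $Q$, take $\tilde Q=G\big(Q/\eta(k_{\Delta\times(0,\infty)})\big)$. The stalk at $T$ of an object of the quotient is taken after applying Tamarkin's projector, which turns $Z(\tilde Q)_T$ into exactly $A_T(\tilde Q)$. The map $Q\to\tilde Q$ is inverted by $\mathbf 1\star-$, and $\operatorname{tr}_T(\mathbf 1\star K)\cong\operatorname{tr}_TK$ for every $K$. By (3), $A_T(Q)\to A_T(\tilde Q)$ is a levelwise quasi-isomorphism. So this reading also gives $\mathbf F_T(U)$, for every $U$. Definition (7) avoids the issue by using total action at most $T$.

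## Appendix. Every open set has a kernel

This is known [Z1, Appendix A; KSZ]. We give a direct proof from (M1), using lenses in the spirit of [Z2].

Put $M=X\times\mathbb R$ and $\mathcal C=\{F\in D(M):SS(F)\cap\Omega_U=\emptyset\}$, and take $\mathcal L,\mathcal L'$ from (M1). The category $\mathcal C$ is closed under sums, cones and translation in $t$. For a manifold $Y$, let $p,q$ be the projections of $Y\times M$ to $Y$ and $M$. Call $H\in D(Y\times M)$ *good* if every slice $H_y$ lies in $\mathcal C$.

**Step 1.** *If $H$ is good, then $Rq_!(p^{-1}B\otimes H)\in\mathcal C$ for every $B\in D(Y)$.*

For $\Sigma'\in\mathcal L'$, the object $Rp_!(H\otimes q^{-1}k_{\Sigma'})$ has zero stalks. Tensor it with $B$, apply $R\Gamma_c$, and use the projection formula and (M1).

**Step 2.** *$H$ is good if and only if $\operatorname{RHom}(k_W\boxtimes k_\Sigma,H)=0$ for all open $W\subset Y$ and all $\Sigma\in\mathcal L$.*

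This complex equals $\operatorname{RHom}(k_\Sigma,H(W))$, where $H(W)=Rq_*(H|_{W\times M})$. If it always vanishes, every $H(W)$ lies in $\mathcal C$. So does $H_y$, which is their homotopy colimit along a decreasing sequence of neighbourhoods forming a basis at $y$.

Conversely, let $H$ be good. Exhaust $W$ by relatively compact open sets with $\overline{W_j}\subset W_{j+1}$. The restriction $H(W_{j+1})\to H(W_j)$ factors through $Rq_!(p^{-1}k_{\overline{W_j}}\otimes H)$, which lies in $\mathcal C$ by Step 1. So the tower $\operatorname{RHom}(k_{W_j}\boxtimes k_\Sigma,H)$ has zero transition maps. Its homotopy limit $\operatorname{RHom}(k_W\boxtimes k_\Sigma,H)$ therefore vanishes.

**Step 3.** In the derived category of a Grothendieck category, Bousfield localization exists at any set of objects [AJS, Theorem 5.7]. Take $Y=X$ and the set of all $k_W\boxtimes k_\Sigma$. We obtain a triangle $P\to\mathbf 1\to Q\xrightarrow{+1}$, with $P$ in the localizing subcategory these objects generate and $Q$ right orthogonal to them. By Step 2, $Q$ is good. Let $F\in D(M)$.

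First, $F\star Q=Rq_!(p^{-1}F\otimes H)$, where now $Y=X\times\mathbb R$ and $H((x,a),(y,t))=Q(x,y,t-a)$. The slices of $H$ are translates of slices of $Q$. So $F\star Q\in\mathcal C$ by Step 1.

Second, let $m:\mathbb R\times M\to M$ be the translation action. Then $F\star(k_W\boxtimes k_\Sigma)=Rm_!(B\boxtimes k_\Sigma)$, where $B\in D(\mathbb R)$ is the proper direct image of $F|_{W\times\mathbb R}$. For $F'\in\mathcal C$, the object $m^!F'\cong m^{-1}F'[1]$ is good. Constant sheaves on open sets generate $D(\mathbb R)$, so Step 2 gives $\operatorname{RHom}(B\boxtimes k_\Sigma,m^!F')=0$. By adjunction, and by passing to sums and cones, $F\star P\in{}^\perp\mathcal C$.

Finally, $\mathcal C$ contains every object microsupported in $\{\tau\le0\}$, so ${}^\perp\mathcal C\subset\mathcal D(X)$. Taking $F=k_{\{(x,0)\}}$ shows that every slice of $P$ is Tamarkin. Hence $P$ and $Q$ are Tamarkin. Since $\mathcal N_U=\mathcal C\cap\mathcal D(X)$, condition (2) holds. Choosing $Q$ K-injective realizes $\mathbf 1\to Q$ as a chain map. ∎
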